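\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Computational Complexity of High-Frequency Helmholtz Problems in Rough Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the high-frequency Helmholtz equation in rough media is as hard as general linear algebra on a grid. Every linear system with nearest-neighbor coupling in two or three dimensions embeds into a lossless scalar Helmholtz problem of bounded contrast, with only polylogarithmic losses in volume and condition number. As a result, the finite element system at a fixed number of points per wavelength has the same complexity exponent as a general grid system of equal size and conditioning. This is true even under the stability bound of a homogeneous medium, and the hardness extends to the differential equation itself. With absorption of order $k$, a second construction gives hardness for constant density and wave speeds arbitrarily close to a constant in a H\"older norm. In two dimensions a Schwarz method attains the exponent $2+(\omega-2)/(\omega-1)$, where $\omega$ is the exponent of matrix multiplication, and any improvement would accelerate the solution of batches of general dense systems. In three dimensions an exponent below $10/3$ would solve batches of general sparse systems in subquadratic time per system.
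\end{abstract}

\section{Introduction}
Our subject is the cost of solving the heterogeneous impedance problem
\begin{equation}\label{hel}
\left\{\begin{aligned}
-\nabla\cdot(\mathsf a\nabla u)-(k^2\mathsf b-\ii\varepsilon)u&=f&&\text{in }\Omega=(0,1)^d,\\
\mathsf a\,\partial_{\mathrm n}u+\ii ku&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $d=2,3$, the coefficients $\mathsf a,\mathsf b$ lie between fixed positive bounds, $\varepsilon\ge0$ is the absorption, and $k$ is large. A fixed number of points per wavelength gives about $k^d$ unknowns, and a long-standing goal is a solver of total cost $k^{d+o(1)}$ \cite{EG,GZ}. The natural setting for this goal is the class of problems with the stability bound of a homogeneous medium, $\|u\|_{H^1_k}\lesssim\|f\|_{L^2}$. For general coefficients in this class, conjugate gradients on the normal equations cost $k^{d+1+o(1)}$ and nested dissection costs $k^{(d-1)\omega+o(1)}$.

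Most recent theory bounds the number of iterations. Two-level Schwarz methods converge uniformly in $k$ with spectral coarse spaces \cite{HL,MASZ}, and in logarithmically many steps with preasymptotic polynomial ones \cite{GST}. Fu, Gong, Li and Liao \cite{FGLL}, whose work prompted this paper, obtain uniform contraction with an edge multiscale space. These results presuppose the solution of a coarse problem, which is again large and indefinite. One-level methods avoid that problem, but their iteration counts grow with $k$ \cite{Xie}. Sweeping preconditioners reach nearly linear cost in experiments \cite{EY}, although the ranks of blocks of the Green's function are known to grow \cite{EZ}. A rank bound restricts one family of algorithms. It leaves open whether the equation has some other structure that a fast solver could use.

Such questions can be addressed by reductions. Kyng and Zhang \cite{KZ} showed that truss systems, among others, are as hard as arbitrary linear systems. It is also known that optical networks realize any unitary matrix \cite{Reck}, and that acoustic networks realize any physically admissible response at one frequency \cite{MS}. Closest to our work is the recent preprint of Augenstein \cite{Aug} on the universality of Maxwell's equations for sparse linear algebra. The idea of encoding a general system in a wave problem is thus not ours. The question here is whether hardness survives in the class where optimal solvers are expected: the scalar equation, the stability bound of a homogeneous medium, and even small contrast. This requires an encoding that wastes neither volume nor conditioning.

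In this paper we construct two such encodings. Let $\mathfrak h^r_d(s)$ be the complexity exponent of the lossless problem under the bound $\|u\|_{H^1_k}\le k^s\|f\|_{L^2}$. Here finite $r$ refers to finite elements of size $1/(rk)$ and $r=\infty$ to the differential equation. Let $\mathfrak g_d(t)$ be the exponent of arbitrary nearest-neighbor systems on $\{1,\dots,n\}^d$ with condition number $n^t$. Theorem~\ref{thm:main} gives, for every $s\ge0$ and every sufficiently large fixed $r$,
\begin{equation}\label{eq:intro}
\mathfrak h_d^r(s)=\mathfrak g_d(1+s),\qquad \mathfrak h_d^\infty(s)\ge\mathfrak g_d(1+s).
\end{equation}
In the worst case, therefore, the Helmholtz structure does not lower the exponent at all. The key ingredient is a network of waveguides in a band gap whose junctions are tuned exactly (Lemma~\ref{lem:coupler}). Theorem~\ref{thm:holder} shows that neither jumps nor large contrast are responsible. With $\mathsf a=1$, with $\mathsf b-1$ arbitrarily small in $C^\alpha$, and with the shift $\varepsilon=k$ of \cite{GGS}, the exponent is still at least $\frac{2-2\alpha}{2+\alpha}\,\mathfrak g_d(1)$. These statements are unconditional. Under explicit hypotheses on general dense and sparse systems, Corollary~\ref{cor:exp} then yields
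\[
\mathfrak h^r_2(0)=2+\frac{\omega-2}{\omega-1},\qquad \frac{10}{3}\le\mathfrak h^r_3(0)\le4 .
\]
The upper bounds need no hypothesis. The first improves on both classical bounds if $\omega>2$, and it is at most $11/5$ because $\omega\le9/4$ \cite{OAI,Pass}.

Section~\ref{sec:prep} defines the computational problems. The lossless medium is built in Section~\ref{sec:medium} and analyzed in Section~\ref{sec:stab}. Section~\ref{sec:holder} treats small contrast, Section~\ref{sec:exp} derives the exponents, and Section~\ref{sec:concl} concludes. We write $\|v\|_{H^1_k}^2=\|\nabla v\|_{L^2}^2+k^2\|v\|_{L^2}^2$ and use $|\cdot|$ for Euclidean norms. The positive constants $c,C$ do not depend on the size parameters or on the data.

\section{The Helmholtz equation and general grid systems}\label{sec:prep}
We count operations on a real RAM with exact arithmetic and comparisons. As is customary in algebraic complexity, an algorithm may read a table of constants that depends on the size parameters but not on the data. The \emph{exponent} of a problem is the infimum of the $\gamma$ for which it can be solved in $O(k^\gamma)$, respectively $O(n^\gamma)$, operations. Fix $s\ge0$, and let $C_0$ and $r_0$ be the absolute constants produced in Section~\ref{sec:medium}.

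In the \emph{lossless problem}, $k$ and $r\ge r_0$ are integers and $\varepsilon=0$. The data $\mathsf a,\mathsf b\in[C_0^{-1},C_0]$ and $f$ are constant on the cells of the Cartesian mesh of size $1/(rk)$, and $u$ is the bilinear or trilinear Galerkin solution. The case $r=\infty$ means that the data are given on the mesh of size $1/(r_0k)$ and $u$ is the exact solution. We are promised unique solvability and
\begin{equation}\label{eq:promise}
\|u\|_{H^1_k}\le k^s\|f\|_{L^2}\qquad\forall f\in L^2(\Omega).
\end{equation}
The task is to compute the piecewise constant function of cell averages of $u$, up to an $L^2$ error $\|u\|_{L^2}/k$. The exponent is $\mathfrak h_d^r(s)$.

In the \emph{absorbing problem}, $\mathsf a=1$, $\varepsilon=k^{1-s}$ and $\|\mathsf b-1\|_{C^\alpha}\le\eta_0$, where $\alpha\in(0,1)$ and $\eta_0\in(0,\frac12]$ are fixed. Both $\mathsf b$ and $f$ are piecewise polynomials of degree at most $\log k$ on the mesh of size $1/k$, and the task is the same for the exact solution. No promise is needed, since $\varepsilon\|u\|_{L^2}\le\|f\|_{L^2}$. The exponent is $\mathfrak a_d^\alpha(s)$.

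A \emph{grid system} is a real square matrix $M$ whose rows and columns are assigned to points of $\{1,\dots,n\}^d$, at most $Q$ rows and $Q$ columns per point. An entry vanishes unless its two points are at maximum-norm distance at most one. Given $b$, and the promise $\|M\|\le1$, $\|M^{-1}\|\le n^t$, the task is to compute $M^{-1}b$ with relative error $1/2$. Iterative refinement then gives relative error $n^{-C}$ in $O(\log n)$ calls. We let $\mathfrak g_d(t)$ be the supremum of the exponents over all fixed $Q$.

From now on we stretch lengths by the factor $k$. Problem \eqref{hel} becomes
\begin{equation}\label{eq:scaled}
-\nabla\cdot(\mathsf a\nabla u)-(\mathsf b-\ii\varepsilon k^{-2})u=f\ \text{ in }(0,k)^d,\qquad \mathsf a\,\partial_{\mathrm n}u+\ii u=0\ \text{ on the boundary},
\end{equation}
and \eqref{eq:promise} becomes $\|u\|_{H^1}\le k^{1+s}\|f\|_{L^2}$.

\begin{lemma}\label{lem:easy}
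For finite $r$ we have $\mathfrak h^r_d(s)\le\mathfrak g_d(1+s)$.
\end{lemma}
\begin{proof}
The mesh size is now $1/r$, so nodal, $L^2$ and $H^1$ norms are equivalent. The Galerkin matrix has norm at most $C$ and its inverse has norm at most $Ck^{1+s}$. Separating real and imaginary parts and rescaling gives a grid system with $Q=2$ and $n=O(k)$. Iterative refinement yields the whole Galerkin solution to the required accuracy.
\end{proof}

For the converse we first arrange a grid system along line segments.

\begin{lemma}\label{lem:seg}
Let $M$ be a grid system with $\|M\|\le1$ and $\|M^{-1}\|\le\kappa$. In $O(n^d)$ operations one can construct axis-parallel segments in $[1,Cn]^d$, with integer endpoints and lengths between $1$ and $C$, and a symmetric matrix $S$ indexed by them, such that:
\begin{enumerate}
\item collinear segments are disjoint, and $S_{IJ}=0$ unless $I$ and $J$ are perpendicular and meet;
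\item $\|S\|\le C$ and $\|S^{-1}\|\le C\kappa$;
\item the rows of $M$ correspond to segments of direction $e_1$ and of a common length. If $b$ is extended by zero, then $M^{-1}b$ is a subvector of $S^{-1}b$, and $|S^{-1}b|\le C|M^{-1}b|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=2$ and $P=3Q$. To row number $j\in\{0,\dots,Q-1\}$ at the point $\mu$ assign the segment
\[
P(\mu_1-1)\le x_1\le P(\mu_1+2)-1,\qquad x_2=P\mu_2+Q(\mu_1\bmod 3)+j .
\]
Treat the columns in the same way with the coordinates exchanged. Rows and columns at neighboring points then meet. Translate the configuration and take $S=\bigl(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\bigr)$.

Let $d=3$. Give each unknown in the plane $x_3=l$ a copy in each of the planes $l\pm1$, and add the equations ``copy minus original equals zero''. Rewrite each row of $M$ using only unknowns in its own plane. The enlarged matrix $M'$ is bounded and $\|M'^{-1}\|\le C\kappa$. Give unknown number $j$ of plane $l$, and its two copies, the new number $Q(l\bmod3)+j$. Apply the planar layout with $3Q$ in place of $Q$ in every plane. The segments of an unknown and its copies now lie above one another. Represent the two copy equations by unit segments of direction $e_3$ through the first and the second lattice point of the original segment. Two such segments on one line have values of $l$ that differ by a multiple of three, so they are disjoint. Define $S$ from $M'$ as before.
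\end{proof}

\section{The waveguide medium}\label{sec:medium}
The cases $r<\infty$ and $r=\infty$ are treated together. For finite $r$, multiplication by a cutoff or a weight is always followed by nodal interpolation. Constants may depend on $r$ and $Q$. The background is a separable band-gap medium with defect modes, in the spirit of \cite{FK,Kaw}.

\subsection{A layered background}
Fix a small $\epsilon_0>0$. Let $w(x)=\epsilon_0$ if $\lfloor|x|\rfloor$ is even, and $w(x)=1$ otherwise. Let $\mathcal L$ be the self-adjoint operator of the form $\int wu'\overline{v'}$ with respect to $\int wu\bar v$, on $H^1(\R)$ or on its piecewise linear subspace of mesh size $1/r$. Put
\[
E(\vartheta)=\vartheta^2\quad(r=\infty),\qquad E(\vartheta)=6r^2\frac{1-\cos(\vartheta/r)}{2+\cos(\vartheta/r)}\quad(r<\infty),
\]
and $E_1=E(\pi/2)$, $E_2=E(\pi)$. On each layer $(j,j+1)$, the solutions of $\mathcal Lu=E(\vartheta)u$ are the combinations $U$ of $\cos\vartheta x$ and $\sin\vartheta x$, or their nodal interpolants. Their flux at either end of the layer is $\gamma(\vartheta)wU'$. Here $\gamma=1$ if $r=\infty$, and otherwise the element matrices give $\gamma=(r+E/(6r))\sin(\vartheta/r)/\vartheta$.

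\begin{lemma}\label{lem:1d}
There are $\epsilon_0$ and $r_0$ such that the following holds for $r\ge r_0$. The number $E_1$ is a simple eigenvalue of $\mathcal L$, with an even, exponentially decaying, normalized eigenfunction $\phi$. The rest of the spectrum lies in $\pi^2\bigl([0,0.01]\cup[0.99,1.01]\cup[1.9,\infty)\bigr)$. Moreover, $E_1$ and $E_2$ are within $0.01\pi^2$ of $\pi^2/4$ and $\pi^2$.
\end{lemma}
\begin{proof}
Let $\vartheta\in(0,1.4\pi)\setminus\{\pi\}$. Eliminating the interiors of the layers, as in \cite{vB}, reduces $\mathcal L-E(\vartheta)$ to a nonzero multiple of
\[
(w_-+w_+)\cos\vartheta\;u_j-w_-u_{j-1}-w_+u_{j+1},
\]
where $w_\pm$ are the weights on the two sides of the integer $j$. After symmetric scaling by $(w_-+w_+)^{-1/2}$ this is $\cos\vartheta-\mathcal J$, where $\mathcal J$ is a dimerized chain \cite{SSH}. It is within $O(\sqrt{\epsilon_0})$ of the direct sum of blocks $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and a single zero at $j=0$. Hence its spectrum is within $O(\sqrt{\epsilon_0})$ of $\pm1$, apart from one simple eigenvalue. That eigenvalue is $0$, because $u_{2j}=(-\epsilon_0)^{|j|}$, $u_{2j+1}=0$ is a solution for $\vartheta=\pi/2$. Finally, $E(\vartheta)\to\vartheta^2$ as $r\to\infty$.
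\end{proof}

At the energy $E_2$ the medium is transparent. The functions
\[
\mathsf c(x)=\cos\pi x,\qquad \mathsf s(x)=\frac{\sin\pi x}{\pi\gamma(\pi)w(x)},
\]
or their interpolants, are bounded solutions with unit Wronskian. Let $\mathcal G$ be the Green operator of $\mathcal L-E_2$ with the symmetric kernel $\frac12\operatorname{sgn}(x-x')\bigl(\mathsf c(x)\mathsf s(x')-\mathsf s(x)\mathsf c(x')\bigr)$, taken at the nodes if $r<\infty$. To the right and to the left of the support of a functional $F$,
\begin{equation}\label{eq:green}
\mathcal GF=\pm\tfrac12\bigl(F(\mathsf s)\,\mathsf c-F(\mathsf c)\,\mathsf s\bigr).
\end{equation}

\subsection{Crossing waveguides}
Let $\mathcal V$ be $H^1(\R^d)$ or its multilinear subspace, with dual norm $\|\cdot\|_*$. Put $W(x)=\prod_iw(x_i)$, and identify functions with functionals through $\langle u,v\rangle=\int Wuv$. The operator
\[
\mathcal H=\sum_{i=1}^d\mathcal L_i-\lambda,\qquad\lambda=(d-1)E_1+E_2,
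\]
corresponds to $\mathsf a=W$ and $\mathsf b=\lambda W$. Each coordinate axis carries two guided waves,
\[
\psi_i^{\mathsf c}=\mathsf c(x_i)\prod_{j\ne i}\phi(x_j),\qquad\psi_i^{\mathsf s}=\mathsf s(x_i)\prod_{j\ne i}\phi(x_j).
\]
Let $P_j$ be the projection onto $\phi$ in the variable $x_j$, and $\Pi_i=\prod_{j\ne i}P_j$. The next lemma says that nothing else propagates.

\begin{lemma}\label{lem:G}
There is a bounded, real, symmetric operator $G:\mathcal V'\to\mathcal V$ which commutes with the coordinate reflections and satisfies $\mathcal HG=G\mathcal H=I-\sum_i\Pi_i$. If $F$ is supported in $U$, then $\|GF\|_{H^1(U')}\le Ce^{-c\operatorname{dist}(U,U')}\|F\|_*$.
\end{lemma}
\begin{proof}
Decompose the space by the commuting projections $P_j$, and consider a sector where exactly $m$ of them vanish. There the spectrum of $\mathcal H$ consists of sums of $m$ points of $\operatorname{spec}(\mathcal L)\setminus\{E_1\}$, minus $(m-1)E_1+E_2$. For $m=0,2,3$ the subtracted number is approximately $\frac34\pi^2$, $\frac54\pi^2$, $\frac32\pi^2$. By Lemma~\ref{lem:1d}, $\mathcal H$ is invertible on these sectors. The projection onto the sectors with $m=1$ is $\mathcal N=\sum_i\Pi_i(I-P_i)$. Thus $\mathcal H+\ii\mathcal N:\mathcal V\to\mathcal V'$ is invertible. Set $G=(\mathcal H+\ii\mathcal N)^{-1}(I-\sum_i\Pi_i)$. The last factor vanishes on the range of $\mathcal N$, which gives the algebraic properties.

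The decay follows from the Combes--Thomas argument \cite{CT}. Conjugate by $e^{\eta\chi}$, where $\chi$ is bounded and $1$-Lipschitz. Since $\mathcal H$ is local and $P_j$ has an exponentially decaying kernel, these operators change by $O(\eta)$. For finite $r$ this is the Schur test on their matrices. Hence the conjugate of $G$ is bounded for small $\eta$. Take $\chi=\min\{\operatorname{dist}(\cdot,U),\operatorname{dist}(U,U')\}$.
\end{proof}

On the range of $\Pi_i$ we have $\mathcal H=\mathcal L_i-E_2$. Therefore $R=G+\sum_i\mathcal G_i\Pi_i$ satisfies $\mathcal HRF=F$ and $R\mathcal Hv=v$ for compactly supported $F$ and $v$. Since $\mathsf c,\mathsf s$ and their derivatives are bounded,
\begin{equation}\label{eq:R}
\|RF\|_{H^1((-\ell,\ell)^d)}\le C\ell\|F\|_*\qquad\text{if }\operatorname{supp}F\subset[-\ell,\ell]^d .
\end{equation}
In particular $R$ defines a bounded symmetric operator $R_D$ on $L^2(D)$, where $D=[-1,1]^d$.

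We couple the guides by a small potential $V$ supported in $D$. Let $f_0$ be the indicator of the $2^d$ data cells around the origin. For $z=(p,q)\in\mathbb C^d\times\mathbb C^d$ and $\beta\in\mathbb C$, define $\Psi=\Psi(z,\beta)$ by
\begin{equation}\label{eq:Psi}
\Psi=\sum_i\bigl(p_i\psi_i^{\mathsf c}+q_i\psi_i^{\mathsf s}\bigr)+R(\beta f_0-V\Psi).
\end{equation}

\begin{lemma}[Exact couplers]\label{lem:coupler}
Let $r_0$ be large enough. For all sufficiently small real matrices $T=T^T$ and $O=\operatorname{diag}(O_i)$ there is a real potential $V$, depending analytically on $(T,O)$, with the following properties. It is even in each variable, constant on the data cells, and satisfies $|V|\le1$ and $\|R_DV\|\le1/2$. On unit cubes along the positive and negative $x_i$-axis,
\[
\Psi=p_i^\pm\psi_i^{\mathsf c}+q_i^\pm\psi_i^{\mathsf s}+O\bigl(e^{-c|x_i|}(|z|+|\beta|)\bigr)\quad\text{in }L^2,
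\]
where, with a vector $\zeta=\zeta(T,O)$ whose entries lie between two positive constants,
\begin{equation}\label{eq:law}
p^\pm=p\pm\tfrac12Oq,\qquad q^\pm=q\pm\tfrac12(Tp-\beta\zeta).
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be small and even, and let $\psi$ be the sum in \eqref{eq:Psi}. Then
\[
J:=\beta f_0-V\Psi=(I+VR_D)^{-1}(\beta f_0-V\psi).
\]
By \eqref{eq:green}, Lemma~\ref{lem:G} and the decay of $\phi$, the asymptotics hold with $p_i^\pm=p_i\pm\frac12\langle J,\psi_i^{\mathsf s}\rangle$ and $q_i^\pm=q_i\mp\frac12\langle J,\psi_i^{\mathsf c}\rangle$. The operator $\mathcal T=(I+VR_D)^{-1}V$ is real and symmetric and preserves parities. Hence \eqref{eq:law} holds with
\[
T_{ij}=\langle\mathcal T\psi_i^{\mathsf c},\psi_j^{\mathsf c}\rangle,\qquad O_i=-\langle\mathcal T\psi_i^{\mathsf s},\psi_i^{\mathsf s}\rangle,\qquad\zeta_i=\langle(I+VR_D)^{-1}f_0,\psi_i^{\mathsf c}\rangle .
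\]
At $V=0$ we have $\zeta_i>0$.

It remains to prescribe $T$ and $O$. For $r=\infty$, the products $\psi_i^{\mathsf c}\psi_j^{\mathsf c}$ $(i\le j)$ and $(\psi_i^{\mathsf s})^2$ are linearly independent on $D$. Indeed, divide them by $\prod_j\phi(x_j)^2$ and put $t=\cos(\pi x/2)$. The functions $1$, $\mathsf c/\phi$, $(\mathsf c/\phi)^2$, $(\mathsf s/\phi)^2$ are multiples of $1$, $2t-1/t$, $(2t-1/t)^2$, $1-t^2$, which are independent, and the quotients are distinct tensor products of them. By uniform convergence, the cell averages of the products remain independent for all $r\ge r_0$. Let $V$ range over the span of these averages. The map $V\mapsto(T,O)$ is analytic, and its derivative at zero is, up to signs, their Gram matrix. The inverse function theorem finishes the proof.
\end{proof}

\subsection{The network}\label{sec:network}
Let $\ell$ be a large odd integer and let $k\ge Cn\ell^3$ be a multiple of $\ell$. Repeat $w|_{[-\ell/2,\ell/2]}$ with period $\ell$, and let $\mathsf a$ be the corresponding product weight. Because $\ell$ is odd, $\mathsf a(\ell\nu+x)=W(x)$ for $x\in(-\ell,\ell)^d$ at every \emph{site} $\nu\in\Z^d$. Also $\mathsf c(x-\ell)=-\mathsf c(x)$ and $\mathsf s(x-\ell)=-\mathsf s(x)$ on $(0,\ell)$.

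Dilate the segments of Lemma~\ref{lem:seg} by $\ell^2$ and regard them as sets of sites. Call $(\nu,i)$ \emph{active} if $\nu$ lies in a segment $I$ of direction $e_i$, and \emph{passive} otherwise. At the site $\nu$ choose
\begin{equation}\label{eq:design}
\begin{gathered}
T_{ii}=-2/\#I,\quad O_i=0\quad\text{(active)},\qquad\qquad T_{ii}=O_i=1/\ell\quad\text{(passive)},\\
T_{ij}=S_{IJ}/\ell\quad\text{if $\nu\in I\cap J$, where $I,J$ have directions $e_i\ne e_j$},
\end{gathered}
\end{equation}
and let the other entries vanish. The passive parts of the guides will act as mirrors, and each segment as a resonator. Let $V_\nu$ be the potential of Lemma~\ref{lem:coupler}. Its Taylor polynomial $\widetilde V_\nu$ of degree $\ell$ in $(T,O)$ has error $O(e^{-c\ell})$ and costs $\ell^C$ operations. We set
\begin{equation}\label{eq:medium}
\mathsf b=\mathsf a\Bigl(\lambda-\sum_\nu\widetilde V_\nu(\cdot-\ell\nu)\Bigr).
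\end{equation}
Both coefficients lie in $[C_0^{-1},C_0]$ for an absolute constant $C_0$.

For the analysis we reflect $(0,k)^d$ evenly to a torus of period $2k$. This produces $2^d$ copies of the segments. We keep the letter $S$ for the direct sum of the $2^d$ copies of $S$, and write $\Gamma$ for the image of the boundary.

\section{Stability and equivalence}\label{sec:stab}
We show that every solution is close to a solution of the network equations, and that these equations reduce to $S$.

\subsection{Local and network estimates}
Let $B=(-\ell+1,\ell-1)^d$ and $B'=(-3\ell/4,3\ell/4)^d$.

\begin{lemma}\label{lem:local}
Let $V$ be as in Lemma~\ref{lem:coupler}. Suppose that $|\langle(\mathcal H+V)u-\beta f_0,v\rangle|\le\eta\|v\|_{H^1}$ for all $v\in\mathcal V$ supported in $\overline B$. Then there is $z$ such that
\[
\|u-\Psi(z,\beta)\|_{H^1(B')}\le C\ell^2\bigl(\eta+e^{-c\ell}\|u\|_{H^1(B)}\bigr).
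\]
\end{lemma}
\begin{proof}
Cut $u$ off to a function $\hat u$ that is supported in $\overline B$ and equals $u$ on $[-\ell+2,\ell-2]^d$. Splitting test functions with a second cutoff gives
\[
\mathcal H\hat u=\beta f_0-Vu+F_1+F_2,\qquad\|F_1\|_*\le C\eta,\qquad\|F_2\|_*\le C\|u\|_{H^1(B)},
\]
where $F_1$ is supported in $\overline B$ and $F_2$ in $\overline B\setminus(-\ell+3,\ell-3)^d$. Now apply $R$.

The term $RF_1$ is bounded by \eqref{eq:R}, and $GF_2$ is exponentially small on $B'$. By the decay of $\phi$, the one-dimensional functional defining $\Pi_iF_2$ is the sum of a functional supported in $|x_i|\ge\ell-4$ and one of norm $O(e^{-c\ell})\|F_2\|_*$. On $|x_i|<\ell-4$, the operator $\mathcal G$ maps the first to a combination of $\mathsf c$ and $\mathsf s$. These combinations define $z$, and on $B'$ we obtain
\[
u-\Psi(z,\beta)=-RV\bigl(u-\Psi(z,\beta)\bigr)+e,\qquad\|e\|_{H^1(B')}\le C\ell\bigl(\eta+e^{-c\ell}\|u\|_{H^1(B)}\bigr).
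\]
Since $\|R_DV\|\le1/2$, we have $\|u-\Psi\|_{L^2(D)}\le C\|e\|_{H^1(B')}$. One more use of \eqref{eq:R} proves the claim.
\end{proof}

Now let $z=(z(\nu))$ be any family of amplitudes on the torus. Define $p^\pm,q^\pm$ by \eqref{eq:law} and \eqref{eq:design} with $\beta=0$. The \emph{mismatch} on the edge from $\nu$ to $\nu+e_i$ is
\[
\sigma_i(\nu)=\bigl(p_i^+(\nu)-p_i^-(\nu+e_i),\ q_i^+(\nu)-q_i^-(\nu+e_i)\bigr).
\]
For a segment $I$ of direction $e_i$, let $x_I$ be the value of $p_i$ at its first site, and let $\Sigma_I$ be the sum of the $q$-mismatches over its edges. Its two \emph{collars} are the $\lfloor\ell^2/2\rfloor$ edges that prolong it at either end. Let $\sigma'$ collect the $p$-mismatches on all segments and both mismatches on all collars.

\begin{lemma}\label{lem:net}
For large $\ell$,
\[
|Sx-\ell\Sigma|\le\ell^C\bigl(|\sigma'|+e^{-c\ell}|z|\bigr),\qquad|z|\le\ell^C\bigl(|x|+|\sigma|\bigr).
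\]
\end{lemma}
\begin{proof}
Put $g=1/\ell$ and omit the direction index. At a passive site,
\begin{equation}\label{eq:mirror}
(p+q)^\pm=(1\pm g/2)(p+q),\qquad(p-q)^\pm=(1\mp g/2)(p-q).
\end{equation}
Thus $(p+q)^-=\varrho(p+q)^+$ and $(p-q)^+=\varrho(p-q)^-$, where $\varrho=\frac{1-g/2}{1+g/2}\le e^{-g}$.

Fix a segment $I$ with first site $\nu_0$ and last site $\nu_1$. Let $\tau_I$ be the sum of the moduli of the entries of $\sigma'$ belonging to $I$, plus $e^{-c\ell}$ times the amplitudes at the far ends of its collars. Iterating the two relations through the collars gives $(p+q)^+(\nu_1)=O(\tau_I)$ and $(p-q)^-(\nu_0)=O(\tau_I)$. On $I$ we have $p^\pm=p$, so $p=x_I+O(\tau_I)$ there. Consequently
\[
q^+(\nu_1)-q^-(\nu_0)=-2x_I+O(\tau_I).
\]
On the other hand, telescoping along $I$ and using \eqref{eq:design},
\[
q^+(\nu_1)-q^-(\nu_0)=\sum_{\nu\in I}(Tp)_i(\nu)-\Sigma_I=-2x_I+g(Sx)_I-\Sigma_I+O\Bigl(\sum_{J\cap I\ne\varnothing}\tau_J\Bigr).
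\]
Each segment has $O(\ell^2)$ sites and meets $O(1)$ others. Comparing the two expressions proves the first estimate.

The same telescoping, stopped at an intermediate site, bounds the active components: $|z_{\rm act}|\le\ell^C(|x|+|\sigma|+e^{-c\ell}|z|)$. If all sites were passive, \eqref{eq:mirror} and the triangle inequality would give $g|z|\le C|\sigma|$. The actual mismatch differs from that one by $O(|z_{\rm act}|)$. Hence $|z|\le C\ell(|\sigma|+|z_{\rm act}|)$, and the second estimate follows by absorption.
\end{proof}

\subsection{The equivalence theorem}
\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $s\ge0$. Then $\mathfrak h^r_d(s)=\mathfrak g_d(1+s)$ for every integer $r\ge r_0$, and $\mathfrak h^\infty_d(s)\ge\mathfrak g_d(1+s)$. More precisely, a grid system of side $n$ with $\|M\|\le1$ and $\|M^{-1}\|\le n^{1+s}$ can be solved by one call to a solver for the lossless problem with $k\le n(\log n)^C$, and $n^d(\log n)^C$ further operations.
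\end{theorem}
\begin{proof}
By Lemma~\ref{lem:easy} it suffices to prove the last statement. Put $\kappa=n^{1+s}$ and $y=M^{-1}b$. Choose an odd $\ell\simeq C_1\log n$ and a multiple $k\simeq n\ell^{C_1}$ of $\ell$, with $C_1$ large. The exponents $C$ below do not depend on $C_1$. Use the medium \eqref{eq:medium}. For each row $I$ of $M$ let $\nu_I$ be the second site of its segment. With $(-1)^\nu=(-1)^{\nu_1+\dots+\nu_d}$, set
\[
f_b=\sum_I(-1)^{\nu_I}b_I\,(Wf_0)(\cdot-\ell\nu_I).
\]
No other segment passes through $\nu_I$, and all these segments have the same length. Hence the number $\zeta_1$ in \eqref{eq:law} is the same at every $\nu_I$.

\emph{Step 1: passage to the network.} Let $u$ solve \eqref{eq:scaled} with $f=f_b+f'$, where $f'\in L^2$ is arbitrary. Extend everything evenly to the torus, and write $\|u\|$ for the $H^1$ norm. The boundary condition becomes a source supported on $\Gamma$. Testing with $\bar u$ and taking imaginary parts gives
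\begin{equation}\label{eq:bdry}
\|u\|_{L^2(\Gamma)}^2\le C\bigl(\|f'\|_{L^2}+|b|\bigr)\|u\|.
\end{equation}
Apply Lemma~\ref{lem:local} to $(-1)^\nu u(\ell\nu+\cdot)$ at every site, with $\beta=b_I$ at $\nu_I$ and $\beta=0$ elsewhere. This gives amplitudes $z(\nu)$. Put
\[
\mathcal E=\|f'\|_{L^2}+e^{-c\ell}(\|u\|+|b|).
\]
The boxes $\ell\nu+B$ have bounded overlap, and they meet $\Gamma$ only if $\ell\nu\in\Gamma$. So the local errors, including those from $\widetilde V_\nu-V_\nu$, have Euclidean norm at most $\ell^C\mathcal E$ over the sites off $\Gamma$. Over all sites their norm is at most $\ell^C(\mathcal E+\|u\|_{L^2(\Gamma)})$.

Consider the box $\frac{\ell-1}2<x_i<\frac{\ell+1}2$, $|x_j|<1$ $(j\ne i)$, at the middle of an edge. There $\psi_i^{\mathsf c}$ and $\psi_i^{\mathsf s}$ are uniformly independent, and the expansions from both ends of the edge are valid. Since $z$ is the mean of $z^+$ and $z^-$, this first gives $|z|\le\ell^C(\|u\|+\|f'\|_{L^2}+|b|)$. It also shows that the amplitudes \eqref{eq:law} from the two ends agree up to the local errors and $O(e^{-c\ell}(|z|+|b|))$. The factor $(-1)^\nu$ compensates for the sign change of $\mathsf c$ and $\mathsf s$.

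Up to these errors, the mismatch comes only from the terms $\beta\zeta$. The source at $\nu_I$ contributes $\frac12\zeta_1b_I$ to the $q$-mismatch of two edges of $I$. Its other contributions lie on lines with $\nu_1\notin\ell^2\Z$ and direction different from $e_1$, which contain no segments or collars. Segments and collars also stay away from $\Gamma$. Thus $|\Sigma-\zeta_1b|+|\sigma'|\le\ell^C\mathcal E$, and Lemma~\ref{lem:net} gives
\begin{equation}\label{eq:key1}
|Sx-\ell\zeta_1b|\le\ell^C\mathcal E .
\end{equation}
The boxes $\ell\nu+B'$ cover the torus. The second estimate of Lemma~\ref{lem:net} therefore gives $\|u\|\le\ell^C(|x|+|b|+\mathcal E+\|u\|_{L^2(\Gamma)})$. By \eqref{eq:bdry} and Young's inequality,
\begin{equation}\label{eq:key2}
\|u\|\le\ell^C\bigl(|x|+|b|+\|f'\|_{L^2}\bigr).
\end{equation}

\emph{Step 2: the promise.} Take $b=0$. Then \eqref{eq:key1} and \eqref{eq:key2} give
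\[
\|u\|\le\ell^C\kappa\bigl(\|f'\|_{L^2}+e^{-c\ell}\|u\|\bigr).
\]
For large $C_1$ the last term can be absorbed, and $\|u\|\le\ell^C\kappa\|f'\|_{L^2}\le k^{1+s}\|f'\|_{L^2}$. Unique solvability follows from the Fredholm alternative. So the medium is an admissible input.

\emph{Step 3: reading off the solution.} Take $f'=0$, and note that $|b|\le|y|$. Now \eqref{eq:key1} and \eqref{eq:key2} give
\[
|x-\ell\zeta_1S^{-1}b|\le n^{-1}|y|,\qquad\|u\|\le\ell^C|y| .
\]
On the middle layer of an edge, $\mathsf c$ is odd and $\mathsf s$ is even about the midpoint. Take the box from Step~1 on the first edge of a segment $J$. Subtract the integral of $u$ over its last slab of data cells from the integral over its first slab. Up to the local errors, the result is $\pm x_J$ times a fixed nonzero constant. These integrals are sums of cell averages. The solver's error $\|u\|_{L^2}/k$ thus changes $x$ by at most $\ell^C|y|/k$, and we recover $y$ with relative error $o(1)$.
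\end{proof}

\begin{remark}
In these media $\mathsf a$ does not depend on $M$, and $\mathsf b/\mathsf a=\lambda+O(1/\log k)$. They satisfy \eqref{eq:promise} at the given wavenumber. We do not claim that they are nontrapping in a geometric sense.
\end{remark}

\begin{remark}
Suppose that $\mathfrak g_d(1)>d$. If a two-level method solves every lossless problem with $s=0$ and spends $k^{d+o(1)}$ operations outside its coarse problems, then forming and solving those problems has exponent at least $\mathfrak g_d(1)$. This holds however few iterations the method takes.
\end{remark}

\section{Media with small contrast}\label{sec:holder}
Without a band gap, abrupt couplers radiate. We use slowly varying guides instead, and absorption supplies the stability. The notation of this section is independent of the previous two. For a small $\delta>0$ put
\[
\ell=k^\delta,\qquad\Lambda=\ell\,k^{\alpha/(2+\alpha)},\qquad L=(\Lambda\ell)^3,\qquad\hat\varepsilon=k^{-1-s}.
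\]
We take $\delta$ so small that $L\ell^2$ is a power of $k$ less than one. The number $K$ is fixed but as large as we please.

\subsection{Adiabatic gates}
Fix a radial function $0\le V\in C_c^\infty(\R^{d-1})$, not identically zero. A \emph{guide} is a curve of length $O(L\ell)$, with arc length $x$, a parallel normal frame, and curvature vector $\varkappa(x)$. Let $\Lambda y$ be the normal coordinate. Near the curve we set $\mathsf b=1+\Lambda^{-2}V_x(y)$, with one of the profiles
\[
V_x=(1+\tau(x))V,\quad0\le\tau\le1,\qquad\text{or}\qquad V_x=V(\cdot-D(x)e_1)+V(\cdot+D(x)e_1),\quad D_0\le D\le\ell .
\]
Guides with the double profile are straight, and for them we work with functions that are either even or odd in $y_1$. We require that the $j$th derivatives of $L\varkappa$, $\tau$ and $D/\ell$ be $O(L^{-j})$. Near both ends, $\varkappa=\tau=0$ and $D=\ell$.

We use the standard facts about single and double wells, see \cite{Har}. If $D_0$ is large, the top eigenvalue $\mu_0$ of $\Delta_y+V_x$ in each class is simple, and it is uniformly separated from zero and from the rest of the spectrum. It increases strictly with $\tau$, and it is strictly larger in the even class than in the odd class. As $D\to\infty$, it converges exponentially to the single-well eigenvalue. Its normalized eigenfunction $\phi_0$ converges exponentially to the even or odd combination of the two single-well eigenfunctions. The next lemma is an adiabatic expansion to all orders, compare \cite{Teu}.

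\begin{lemma}\label{lem:wkb}
Every guide carries a bounded function $v=\exp(\ii\int_0^x\beta)\varphi(x,y)$, exponentially decaying away from the wells, with $(\Delta+\mathsf b-\ii\hat\varepsilon)v=O(k^{-K})$ in the tube $|y|\le C\ell$. Here
\[
\beta=(1-\ii\hat\varepsilon+\mu_0\Lambda^{-2})^{1/2}+O(\Lambda^{-2}\ell^{-1}).
\]
Wherever the guide is straight with constant profile, the error term vanishes and $\varphi=\phi_0$. The transmission coefficient satisfies
\[
\exp\Bigl(\ii\int\beta\Bigr)=e^{\ii\Theta}+O\bigl(k^{-K}+\hat\varepsilon\cdot\text{\rm length}\bigr),
\]
where $\Theta=\Re\int\beta|_{\hat\varepsilon=0}$ depends continuously on the profile.
\end{lemma}
\begin{proof}
In these coordinates $\Delta=J^{-1}\partial_xJ^{-1}\partial_x+\Lambda^{-2}J^{-1}\nabla_y\cdot J\nabla_y$, with $J=1-\Lambda\varkappa\cdot y$. Outside the tube, replace $y$ in $J$ by a smooth function of size $O(\ell)$. Write $\beta^2=1-\ii\hat\varepsilon+\mu\Lambda^{-2}$. The equation for $v$ becomes
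\begin{gather*}
(\Delta_y+V_x-\mu)\varphi+\mathcal R(\mu,\varphi)=0,\\
\mathcal R=\Lambda^2\bigl[(J^{-1}(\partial_x+\ii\beta))^2+\beta^2\bigr]\varphi+J^{-1}\nabla_yJ\cdot\nabla_y\varphi .
\end{gather*}
Let $\mathcal S$ be the class of smooth functions with
\[
|\partial_x^j\partial_y^m\varphi|\le C_{jm}(\ell/L)^je^{-c\operatorname{dist}(y,\text{wells})},
\]
and likewise for scalar functions of $x$. The reduced resolvent of $\Delta_y+V_x$ at $\mu_0$ preserves $\mathcal S$. Indeed, it is bounded from $L^2$ to $H^2$, the decay follows from that of the kernel of $(\mu_0-\Delta_y)^{-1}$, and derivatives are handled by differentiating the equation. In the same way $(\mu_0,\phi_0)\in\mathcal S$.

Every term of $\mathcal R$ carries a factor $\Lambda^2\ell/L$ or $\Lambda^3\ell/L$, or a smaller one. So $\mathcal R$ and its derivative in $(\mu,\varphi)$ map $\mathcal S$ into $\ell^{-1}\mathcal S$. Start from $(\mu_0,\phi_0)$. Given a residual $\rho\in\ell^{-j}\mathcal S$, add the correction $(\mu',\varphi')$ defined by
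\[
(\Delta_y+V_x-\mu_0)\varphi'-\mu'\phi_0=-\rho,\qquad\varphi'\perp\phi_0 .
\]
The new residual lies in $\ell^{-j-1}\mathcal S$. We stop after $(K+2)/\delta$ steps. All corrections are local in $x$, preserve parity, and depend continuously on the profile. Moreover $|\partial_{\hat\varepsilon}\beta|\le C$.

For $\hat\varepsilon=0$, consider the flux $\mathcal F(x)=\Im\int\bar vJ^{-1}\partial_xv\,dy$, which is comparable to $|\exp(\ii\int_0^x\beta)|^2$. Green's identity gives $|\mathcal F'|\le Ck^{-K-1}\mathcal F$. Thus $v$ is bounded, and the transmission coefficient has modulus $1+O(k^{-K})$. The bound on $\partial_{\hat\varepsilon}\beta$ gives the general case.
\end{proof}

We cut these functions off at distance $c\ell$ from the wells and join them at the ends of the guides. This adds only $O(e^{-c\ell})$ to the residual.

\begin{lemma}\label{lem:gate}
Consider straight parallel strands at spacing $2\Lambda\ell$. Any phase shift on one strand, and any matrix in $U(2)$ on two adjacent strands, is the transmission of a section of length $O(L)$, up to $O(k^{-K}+\hat\varepsilon L)$.
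\end{lemma}
\begin{proof}
Let $0\le\chi\le1$ be a bump function equal to one on a unit interval, and let $t\in[0,1]$. For $\tau=t\chi(x/L)$, the phase $\Theta$ changes by at least $cL\Lambda^{-2}\gg2\pi$ as $t$ goes from $0$ to $1$. By continuity every phase is attained.

For $D=\ell-t(\ell-D_0)\chi(x/L)$, the difference of the even and odd phases goes from $o(1)$ to at least $cL\Lambda^{-2}$. In the basis of the two strands the transmission is
\[
e^{\ii\Theta}\begin{pmatrix}\cos\vartheta&\ii\sin\vartheta\\\ii\sin\vartheta&\cos\vartheta\end{pmatrix},
\]
where $2\vartheta$ is that difference. So every $\vartheta$ is attained, and phase shifts before and after give all of $U(2)$.
\end{proof}

\subsection{The unitary network}
We convert $M$ into a unitary network by Szegedy's walk construction \cite{Sze}. Take $Q$ row vertices and $Q$ column vertices at each grid point. Join every row vertex to the column vertices at distance at most one, and give each vertex a loop. Every edge has two \emph{ports}, one at each end. Let $\mathsf E$ be the involution that exchanges them, and put $Q'=3^dQ$.

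Define a unit vector on the ports of each vertex as follows. On the edge from row $i$ to column $j$ of $M$, put $M_{ij}/\sqrt{Q'}$ at the row and $1/\sqrt{Q'}$ at the column. Put the remaining norm on one port of the loop. A vertex not used by $M$ gets $1/\sqrt2$ on both ports of its loop. All other entries vanish. Let $\mathsf A$ be the isometry with these columns, and let $\mathsf C=2\mathsf A\mathsf A^T-I$. Then
\[
S:=\mathsf A^T\mathsf E\mathsf A=\frac1{Q'}\begin{pmatrix}0&M\\M^T&0\end{pmatrix}\oplus I .
\]

\begin{lemma}\label{lem:walk}
If $\|M\|\le1$ and $\|M^{-1}\|\le\kappa$, then $\|(\mathsf E-\ii\mathsf C)^{-1}\|\le Q'\kappa$. For real $b$, the solution of $\xi=\mathsf E(\ii\mathsf C\xi+\mathsf Ab)$ satisfies $2\Re\,\mathsf A^T\xi=S^{-1}b$ and $|\xi|\le|S^{-1}b|$.
\end{lemma}
\begin{proof}
The symmetric matrix $Z=\mathsf E\mathsf C+\mathsf C\mathsf E$ commutes with $\mathsf E$, and $Z\mathsf A=2\mathsf AS$. On the sum of the ranges of $\mathsf A$ and $\mathsf E\mathsf A$, its eigenvalues therefore belong to $2\operatorname{spec}(S)$. On the orthogonal complement, $Z=-2\mathsf E$. Hence $\|Z^{-1}\|\le Q'\kappa/2$. Since $(\mathsf E-\ii\mathsf C)^2=-\ii Z$, the first claim follows, and $\xi=\frac\ii2(\mathsf E-\ii\mathsf C)\mathsf AS^{-1}b$. Thus $\mathsf A^T\xi=\frac12S^{-1}b+\frac\ii2b$.
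\end{proof}

\begin{theorem}\label{thm:holder}
For $d\in\{2,3\}$, $s\ge0$, $\alpha\in(0,1)$ and every $\eta_0\in(0,\frac12]$,
\[
\mathfrak a_d^\alpha(s)\ge\frac{2-2\alpha}{2+\alpha}\,\mathfrak g_d(1+s).
\]
\end{theorem}
\begin{proof}
Given a grid system with $\kappa=n^{1+s}$, choose $k$ with $k/(L\ell^2)\simeq n$.

\emph{Step 1: the layout.} Assign to each vertex a box with one straight strand per port, directed along $e_1$. Join the exit of each port to the entrance of its partner by a smooth arc. The graph is a subgraph of a periodic one. By general position we can therefore use finitely many arcs up to translation, disjoint if $d=3$ and with transversal double points if $d=2$. Near a double point, deform the two arcs so that they pass in the same direction through a small box with two strands. That box will exchange them.

Dilate the drawing by $L\ell$, so that it fits well inside $(0,k)^d$. Within each box let the $j$th strand be the graph of $j\bigl(2\Lambda\ell+L\ell\,g(x/(L\ell))\bigr)$, where $g\ge0$ is smooth and vanishes on the middle part. The strands then have the spacing required in Lemma~\ref{lem:gate}. All curves are guides in the above sense. We insert a phase shift in each arc so that its transmission is one, and an exchange gate in each crossing box.

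The block of $\mathsf C$ at a vertex is $G\operatorname{diag}(1,-1,\dots,-1)G^T$. Here $G$ is a product of $O(1)$ rotations of adjacent ports that maps the first basis vector to the unit vector of the vertex. Compute each angle to $O(\log k)$ binary digits by bisection. Realize the rotation by a chain of gates, the $j$th of which is either the identity or the rotation by $2\pi2^{-j}$. The chain has length $O(L\log k)$ and fits into the box. With fixed phase shifts, the box then transmits its block of $\ii\mathsf C$.

\emph{Step 2: an approximate solution.} On a straight piece after each exit, use the source $-[\Delta,\chi]v$. Here $v$ is the guided wave and $\chi$ is a smooth step of length $\Lambda$. This source adds a prescribed outgoing amplitude, which we take to be the corresponding entry of $\mathsf Ab$.

Take as unknowns the amplitudes entering all boxes and arcs, and require each of them to match the amplitude that arrives there. If the transmissions were ideal, eliminating the arcs and crossings would give the system of Lemma~\ref{lem:walk}. The ideal system thus has an inverse of norm $O(\kappa)$. The actual transmissions differ by $O(\hat\varepsilon L\ell)$, and $\kappa\hat\varepsilon L\ell\le C/\ell$. So the actual system has a solution whose port amplitudes are $\xi+O(\ell^{-1}|\xi|)$.

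Joining the functions of Lemma~\ref{lem:wkb} with these amplitudes gives a compactly supported $u^*$. It solves \eqref{eq:scaled} up to a residual of $L^2$ norm $O(k^{d-K}|\xi|)$.

\emph{Step 3: the input and the output.} The coefficient $\mathsf b$ varies on the scale $\Lambda$. A continuous piecewise polynomial interpolant of fixed degree approximates it to $O(k^{-K})$ in $W^{1,\infty}$. The source is $e^{\ii\beta x_1}$ times a function varying on the same scale, so degree $\log k$ suffices for it. The polynomial for $\mathsf b$ on a cell depends on at most one binary digit, and that for $f$ is a fixed one times an entry of $\mathsf Ab$. The input is therefore assembled from the table in $k^{d+o(1)}$ operations. In the original variables,
\[
\|\mathsf b-1\|_{C^\alpha}\le C\Lambda^{-2}(k/\Lambda)^\alpha=C\ell^{-2-\alpha}\le\eta_0 .
\]
The absorbing problem has an inverse of norm at most $1/\hat\varepsilon$ on $L^2$. Hence $\|u-u^*\|_{L^2}\le k^{-1}|\xi|$ for large $K$.

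The average of $u^*$ over one cell on the axis of an entrance is the port amplitude times a known constant of modulus at least $c$. The solver's error is at most $Ck^{-1}(L\ell\Lambda^{d-1})^{1/2}|\xi|$, which is $o(|\xi|)$ because $\Lambda^3\ell^5\le k$. By Lemma~\ref{lem:walk} we recover $M^{-1}b$ with relative error $o(1)$. Finally $n\simeq k^{(2-2\alpha)/(2+\alpha)-8\delta}$, and $\delta$ is arbitrary.
\end{proof}

\section{Complexity exponents}\label{sec:exp}
It remains to estimate $\mathfrak g_d$. We begin with the upper bounds.

\begin{lemma}\label{lem:upper}
For $t>0$,
\[
\mathfrak g_2(t)\le2+(\omega-2)\min\Bigl\{1,\frac t{\omega-1}\Bigr\},\qquad\mathfrak g_3(t)\le3+t .
\]
\end{lemma}
\begin{proof}
Put $\kappa=n^t$. Conjugate gradients on $M^TM$ need $O(\kappa\log\kappa)$ steps, which gives the second bound.

Let $d=2$. Nested dissection factors a positive definite matrix of bounded range on an $m\times m$ grid in $m^{\omega+o(1)}$ operations, after which a solve costs $O(m^2\log m)$ \cite{LRT}. The choice $m=n$ gives $\mathfrak g_2\le\omega$.

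For $m\le n$, cover the grid by overlapping squares of side $O(m)$, with a partition of unity $\chi_j$ of Lipschitz constant $O(1/m)$. Since $\|[M,\chi_j]\|\le C/m$,
\[
\sum_j\bigl(|M\chi_jy|^2+m^{-2}|\chi_jy|^2\bigr)\le C\bigl(|My|^2+m^{-2}|y|^2\bigr).
\]
This is a stable decomposition with bounded overlap. So the one-level additive Schwarz preconditioner for $M^TM+m^{-2}I$ has bounded condition number \cite[Chapter~2]{TW}. Applied to $M^TM$, it has condition number $O(1+\kappa^2/m^2)$. With nested dissection on the squares, the total cost of preconditioned conjugate gradients is $n^{2+o(1)}(m^{\omega-2}+\kappa/m)$. Choose $m\simeq\kappa^{1/(\omega-1)}$ when this is at most $n$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\|M\|\le1$ and $\|M^{-1}\|\le\kappa$. In each of the following cases, $My=b$ reduces in $O(m^d)$ operations to a grid system of side $O(m)$, with bounded norm and an inverse of norm $O(m\kappa)$:
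\begin{enumerate}
\item $d=2$, and $M$ is any $m\times m$ matrix;
\item $d=3$, and $M$ is an $m^2\times m^2$ matrix with $O(1)$ nonzero entries in each row and column.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, place unknowns $Y_{ij},Z_{ij}$ at the point $(i,j)$, set $Z_{i0}=0$, and impose
\[
Y_{ij}-Y_{i-1,j}=u_{ij}\quad(i\ge2),\qquad Z_{ij}-Z_{i,j-1}-M_{ij}Y_{ij}=v_{ij},\qquad Z_{im}=b_i .
\]
Let $y=Y_{1\cdot}$, and let $P_j$ project onto the first $j$ coordinates. Then
\[
Z_{\cdot j}=MP_jy+\sum_{l\ge2}(I-P_{l-1})MP_ju_{l\cdot}+\sum_{l\le j}v_{\cdot l}.
\]
The two sums have norm at most $\sqrt m(|u|+|v|)$. Taking $j=m$ gives $|y|\le\kappa\bigl(|b|+\sqrt m(|u|+|v|)\bigr)$, and then $|Y|+|Z|\le Cm\kappa(|b|+|u|+|v|)$. For $u=v=0$ we have $y=M^{-1}b$.

In the second case, an edge coloring of the bipartite graph of $M$ gives $M=\sum_aD_a\Pi_a$ with $O(1)$ terms. Here $D_a$ is diagonal, $\|D_a\|\le1$, and $\Pi_a$ is a permutation. Index the unknowns by an $m\times m$ array. Every permutation of this array is a product of three permutations acting within rows, columns and rows \cite{AB}. The colorings needed for both steps cost $O(m^2\log m)$ \cite{Alon}. By odd--even transposition sorting, each factor is a product of $m$ rounds of disjoint exchanges of neighbors. Thus $\Pi_a=\Pi_{a,3m}\cdots\Pi_{a,1}$. Place $Y_{a,0}=y$ in layer $0$ and $Y_{a,l}$ in layer $l$, and impose
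\[
Y_{a,l}-\Pi_{a,l}Y_{a,l-1}=u_{a,l},\qquad\sum_aD_aY_{a,3m}=b .
\]
Then $Y_{a,l}=\Pi_{a,l}\cdots\Pi_{a,1}y+O(\sqrt m|u|)$, and the estimates follow as before.
\end{proof}

Consider the following hypotheses. In both, the cost is per system, and polynomially many independent systems may be solved together.
\begin{itemize}
\item[(D)] Dense $m\times m$ systems with condition number $m^{\omega-2}$ cannot be solved in $O(m^{\omega-c})$ operations for any $c>0$.
\item[(S)] Systems with $N$ unknowns, $O(1)$ nonzero entries per row and column, and condition number $N$ cannot be solved in $O(N^{2-c})$ operations for any $c>0$.
\end{itemize}
They assert that there is no polynomial improvement on elimination and conjugate gradients for general systems. We know of no algorithm that violates either; see \cite{DEM,Kel} for the present state of these problems.

\begin{corollary}\label{cor:exp}
Let $r_0\le r<\infty$ and $s\ge0$. Then
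\[
\mathfrak h_2^r(s)\le2+(\omega-2)\min\Bigl\{1,\frac{1+s}{\omega-1}\Bigr\},\qquad\mathfrak h_3^r(s)\le4+s .
\]
Under {\rm(D)} the first bound is an equality. Under {\rm(S)},
\[
\mathfrak h_3^r(s)\ge3+\min\Bigl\{1,\frac{1+s}3\Bigr\}.
\]
Both lower bounds also hold for $r=\infty$. Under {\rm(S)} we further have $\mathfrak a_3^\alpha(0)>3$ for $\alpha<2/29$.
\end{corollary}
\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:easy} and \ref{lem:upper}. For the lower bounds put $\mathfrak g=\mathfrak g_d(1+s)$ and $n\simeq\max\{m,(m\kappa)^{1/(1+s)}\}$. A grid of side $n$ holds about $(n/m)^d$ of the systems of Lemma~\ref{lem:embed} as one block diagonal grid system. After normalizing the right-hand sides and using iterative refinement, we solve them all at a cost of $m^dn^{\mathfrak g-d+o(1)}$ each.

For $d=2$ and $\kappa=m^{\omega-2}$, hypothesis (D) forces
\[
(\mathfrak g-2)\max\Bigl\{1,\frac{\omega-1}{1+s}\Bigr\}\ge\omega-2 .
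\]
For $d=3$ and $\kappa=N=m^2$, hypothesis (S) forces $(\mathfrak g-3)\max\{1,3/(1+s)\}\ge1$. Now apply Theorems~\ref{thm:main} and \ref{thm:holder}. The last claim follows since $\frac{2-2\alpha}{2+\alpha}\cdot\frac{10}3>3$ for $\alpha<2/29$.
\end{proof}

\begin{remark}
Batches enter only to fill the domain. For $s\ge\omega-2$ in two dimensions, and $s\ge2$ in three, the hypotheses are needed only for a single system. With classical elimination and $s=0$, the method of Lemma~\ref{lem:upper} uses subdomains of diameter $k^{-1/2}$ in $\Omega$. It costs $k^{5/2+o(1)}$, against $k^3$ for classical nested dissection.
\end{remark}

\section{Conclusion}\label{sec:concl}
At a fixed number of points per wavelength, the Helmholtz problem in rough media is computationally equivalent to a general grid system of the same size and conditioning. The stability bound of a homogeneous medium does not make it easier, and with absorption the hardness persists for H\"older continuous media of arbitrarily small contrast. An almost linear solver for all such media would therefore be a major advance for general linear systems.

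The reductions and the upper bounds are unconditional, whereas the superlinear lower bounds rest on (D) or (S). All costs refer to exact arithmetic. The results say nothing against fast solvers for smooth media, or for piecewise smooth media with a fixed number of pieces. Two questions remain open here: the value of $\mathfrak g_3(1)$, which under (S) lies in $[10/3,4]$, and the H\"older exponent at which the hardness disappears.

\end{document}
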